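\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\forb}{forb}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\sm}{\setminus}

\title{All Forbidden Families of Minimal Quadratic and Simple Cubic Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a family $\cF$ of $(0,1)$-matrices, $\forb(m,\cF)$ is the largest number of distinct columns in an $m$-rowed $(0,1)$-matrix containing no row and column permutation of a member of $\cF$. Sali and Spiro studied pairs of minimal quadratic and four-rowed minimal simple cubic configurations. We prove that there are exactly thirteen minimal simple cubic configurations. None has five rows, as they conjectured, and one is missing from their list. We then determine the order of $\forb(m,\cF)$ for every family $\cF$ drawn from these thirteen and the nine minimal quadratic configurations. This answers two of their questions.
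\end{abstract}
\maketitle

\section{Introduction}

A $(0,1)$-matrix is \emph{simple} if its columns are distinct. We regard the columns of an $m$-rowed simple matrix $A$ as subsets of $[m]$ and write $|A|$ for their number. We write $F\prec A$, and say that $A$ \emph{contains} the configuration $F$, if some submatrix of $A$ is a row and column permutation of $F$. Otherwise $A$ \emph{avoids} $F$. The maximum of $|A|$ over $m$-rowed simple matrices avoiding all members of $\cF$ is $\forb(m,\cF)$.

Let $I_k$, $I_k^c$ and $T_k$ be the identity matrix, its $(0,1)$-complement and the upper triangular matrix. Let $1_{k,\ell}$ and $0_{k,\ell}$ be the constant $k\times\ell$ matrices. The columns of $A\times B$ are obtained by stacking any column of $A$ on any column of $B$, and $[01]^p$ is the product of $p$ copies of $[0\ 1]$. A \emph{$p$-fold product} has $p$ arbitrarily large factors, each of the form $I$, $I^c$ or $T$. Let $X(\cF)$ be the largest $p$ for which some $p$-fold product avoids $\cF$, or $0$ if there is none. For $X(\cF)\ge1$ we have $\forb(m,\cF)=\Omega(m^{X(\cF)})$. The case $X(\cF)=0$ is covered by the following theorem.

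\begin{thm}[Balogh and Bollob\'as \cite{BB}]\label{BB}
For each $k$ there is a constant $BB(k)$ with $\forb(m,\{I_k,I_k^c,T_k\})\le BB(k)$ for all $m$.
\end{thm}

Anstee and Sali \cite{AS} conjectured that products give the right order for every single configuration. This was recently disproved by Anstee, Sali and Wu \cite{ASW}. Anstee and Koch \cite{AK} determined the order of $\forb(m,\cF)$ for all families made from their nine minimal quadratic configurations.

Call a simple $F$ \emph{minimal simple cubic} if $\forb(m,F)=\Theta(m^3)$ and no other simple configuration in $F$ has this property. Sali and Spiro \cite{SS} treated pairs in which the cubic members have four rows. They asked for the order of $\forb(m,\{Q_8,F_{14}\})$, and for the order when one of the six-rowed cubics $F_{14},F_{15}$ is paired with another cubic. They also conjectured that no minimal cubic has five rows, and derived this from an open conjecture in the survey \cite{survey}.

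We settle these problems, and pass from pairs to arbitrary families. Let $\cM$ consist of the configurations in Table~\ref{tab:list} and their complements. It has nine quadratic and thirteen cubic members.

\begin{thm}\label{list}
There is an $\varepsilon>0$ such that every simple $F$ either contains one of the thirteen cubic members of $\cM$ or satisfies $\forb(m,F)=O(m^{3-\varepsilon})$. These thirteen are therefore exactly the minimal simple cubic configurations.
\end{thm}

\begin{thm}\label{main}
Let $\emptyset\ne\cF\subseteq\cM$. If $X(\cF)=0$, then $\forb(m,\cF)$ is bounded. Otherwise
\[\forb(m,\cF)=\Theta(m^{X(\cF)}),\]
with one exception: if $X(\cF)=1$, $F_{11}\in\cF$, and one of $I\times I$, $I\times I^c$, $I^c\times I^c$ avoids $\cF\sm\{F_{11}\}$, then $\forb(m,\cF)=\Theta(m^{3/2})$.
\end{thm}

Table~\ref{tab:new} gives the resulting orders for pairs with a six-rowed member.

\begin{table}[ht]
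\caption{Pairs with a six-rowed member. The last three columns include complements.}\label{tab:new}
\begin{tabular}{ccccccc}
\toprule
&$Q_3$&$Q_8$&other&$1_{4,1},F_9,F_{10}$&$F_{11},F_{13},F_{18}$&$F_{12},F_{14},F_{15}$\\
&&&quadratics\\
\midrule
$F_{14}$&$m^2$&$m$&$m^2$&$m^2$&$m^2$&$m^3$\\
$F_{15}$&$m$&$m^2$&$m^2$&$m^2$&$m^2$&$m^3$\\
\bottomrule
\end{tabular}
\end{table}

Section~2 describes the product constructions and corrects three points in \cite{SS}. Section~3 proves a general power-saving bound and deduces Theorem~\ref{list}. Sections~4, 5 and 6 treat $Q_3$, $F_{14}$ and $F_{15}$, and Section~7 proves Theorem~\ref{main}. References to \cite{SS} are to the arXiv version of March 2017.

\section{Product Constructions}

Two rows have \emph{type $I$} if they never show the pattern $11$, \emph{type $I^c$} if they never show $00$, and \emph{type $T$} if they miss $10$ or $01$. A simple $F$ is contained in $A_1\times\dots\times A_p$, with $A_i\in\{I,I^c,T\}$, exactly when its rows split into $p$ classes such that any two rows in class $i$ have type $A_i$. This criterion gives Table~\ref{tab:list}, apart from the entries for the non-simple $1_{2,2}$ and $Q_3$, which are in \cite{AK}.

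\begin{table}[ht]
\caption{The configurations and the products avoiding them. Columns are written as sets of rows, and $IT$ stands for $I\times T$.}\label{tab:list}
\small
\begin{tabular}{lclccc}
\toprule
&rows&columns&1-fold&2-fold&3-fold\\
\midrule
$1_{3,1}$&3&$123$&$I$&$II$&none\\
$1_{2,2}$&2&$12,12$&$I$&$II$&none\\
$I_3$&3&$1,2,3$&$I^c,T$&those without $I$&none\\
$Q_3$&2&$\emptyset,1,1,2,2,12$&all&$II^c$&none\\
$Q_8$&3&$2,3,12,13$&all&$TT$&none\\
$Q_9$&4&$12,34$&all&$IT,I^cT$&none\\
\midrule
$1_{4,1}$&4&$1234$&$I$&$II$&$III$\\
$F_9$&4&$1,2,34$&all&those without $I$&$I^cI^cI^c$\\
$F_{10}$&4&$1,2,3$&$I^c,T$&those without $I$&$I^cI^cI^c$\\
$F_{11}$&4&$12,34,13,24$&all&$IT,I^cT,TT$&$TTT$\\
$F_{12}$&4&$14,24,34,123$&all&all&those without $I^c$\\
$F_{13}$&4&$1,123,24,34$&all&all&$TTT$\\
$F_{18}$&4&$1,13,134,2,24,234$&all&all&$TTT$\\
$F_{14}$&6&$123,456$&all&all but $TT$&$IIT,II^cT,I^cI^cT$\\
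$F_{15}$&6&$156,246,345$&all&all but $II^c$&$IIT,I^cI^cT$\\
\bottomrule
\end{tabular}
\end{table}

The first six configurations have $\forb(m,F)=\Theta(m^2)$ \cite{AK}, and the others have $\forb(m,F)=\Theta(m^3)$. The cubic upper bound is Sauer's lemma for four rows, is due to Anstee and Keevash \cite{AKe} for $F_{14}$, and is in \cite[Section~8]{SS} for $F_{15}$. By inspection, no cubic member of $\cM$ contains another.

\begin{rem}
The table differs from \cite{SS} in three places.
\begin{enumerate}
\item $F_{18}$ is not listed there. It has no pair of rows of type $T$, but deleting any column creates one, and rows $1,2$ have both other types. So it is minimal.
\item Rows $1,4$ of $F_{12}$ have type $I^c$, so not every 3-fold product avoids $F_{12}$. The pairs $\{F_9,F_{12}\}$, $\{F_{10},F_{12}\}$, $\{0_{4,1},F_{12}\}$ and $\{1_{4,1},F_{12}^c\}$ have order $m^2$, not $m^3$.
\item No 2-fold product avoids $\{Q_3,F_{15}\}$. This pair has order $m$, not $m^2$.
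\end{enumerate}
\end{rem}

\begin{lem}\label{four}
If a simple four-rowed $F$ has no pair of rows of one of the three types, then it contains a four-rowed cubic member of $\cM$.
\end{lem}
\begin{proof}
Suppose type $I$ is missing, so every two rows lie in a common column. A column of sum $4$ is $1_{4,1}$. If there is none, then $F$ contains $F_{10}^c$, $F_9^c$, $F_{12}$ or $F_{11}$ according as it has at least three, two, one or no columns of sum $3$. Complementation handles type $I^c$.

Now suppose only type $T$ is missing. Take a pair of type $I$ and a pair of type $I^c$. They cannot share exactly one row, since the two other rows would have type $T$. If they are $\{1,2\}$ and $\{3,4\}$, the absence of type $T$ forces the columns $13,14,23,24$, which form $F_{11}$.

If both are $\{1,2\}$, let $S_i$ be the set of patterns on rows $3,4$ in the columns containing $i$, for $i=1,2$. Neither row is constant on $S_i$, so $S_i$ contains $\{00,11\}$ or $\{01,10\}$. If some $S_i$ contains $\{01,10\}$, we get $F_{11}$ or $F_{13}$. Otherwise both contain $\{00,11\}$, one contains $10$ and the other contains $01$. This is $F_{18}$.
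\end{proof}

\section{Inductive Results}

Write $X+r$ for $X\cup\{r\}$, and $A|_R$ for the family of traces of $A$ on $R$. Put
\[C_r=C_r(A)=\{X: r\notin X,\ X\in A,\ X+r\in A\}.\]
The standard induction \cite{survey} uses the facts that $|A|=|A|_{[m]\sm\{r\}}|+|C_r|$ and $[01]\times C_r\prec A$. With Theorem~\ref{BB} it gives
\begin{equation}\label{ind}
\forb\bigl(m,\{[01]^p\times I_k,\ [01]^p\times I_k^c,\ [01]^p\times T_k\}\bigr)=O(m^p).
\end{equation}

We show that this bound improves by a power of $m$ unless a product attains it. The tuples in the proof are the order-shattered sets of Anstee, R\'onyai and Sali \cite{ARoS}. The Ramsey step is in the spirit of the model-theoretic use of indiscernible sequences; compare \cite{Jo}.

\begin{thm}\label{save}
Let $p\ge1$. Suppose that, for some $k$, each of the three matrices in \eqref{ind} contains a member of $\cF$. If $X(\cF)<p$, then $\forb(m,\cF)=O(m^{p-\varepsilon})$ for some $\varepsilon>0$.
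\end{thm}
\begin{proof}
Let $A$ avoid $\cF$, and put $D_r(B)=C_r(B|_{[r]})$. Every nonempty family $B$ satisfies $|B|=1+\sum_r|D_r(B)|$. For $\rho=(r_1<\dots<r_p)$ put $A_\rho=D_{r_1}\cdots D_{r_p}(A)$. Iterating the identity gives
\[|A|\le\sum_{j<p}\binom mj+\sum_\rho|A_\rho|.\]
Since $[01]^p\times A_\rho\prec A$, we have $|A_\rho|\le BB(k)$. So it suffices to bound the number of edges in the $p$-uniform hypergraph $H=\{\rho:A_\rho\ne\emptyset\}$. By a theorem of Erd\H os \cite{Er}, it has $O(m^{p-\varepsilon})$ edges if it has no complete $p$-partite subhypergraph with parts of some fixed size.

Suppose it has one with very large parts. Shrinking them, we may assume that they are $V_1<\dots<V_p$. Unwinding the definition of $A_\rho$, for each $\rho\in V_1\times\dots\times V_p$ we get columns $X^\rho_\alpha\in A$, for $\alpha\in\{0,1\}^p$, with two properties. The entry of $X^\rho_\alpha$ in row $r_i$ is $\alpha_i$, and its entries in rows $v<r_i$ depend only on $\rho$ and $\alpha_1,\dots,\alpha_{i-1}$.

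Colour each choice of pairs $v_i<w_i$ in $V_i$, for $1\le i\le p$, by the list of all entries $X^\rho_\alpha(w_i)$ and $X^{\rho_i}_\alpha(v_i)$. Here $\rho=(v_1,\dots,v_p)$, and $\rho_i$ is $\rho$ with $v_i$ replaced by $w_i$. Use the product Ramsey theorem \cite{GRS} to pass to large monochromatic subsets, and discard the last element of each. Then there are $\lambda_i(\alpha)$ and $\mu_i(\alpha)$, independent of $\rho$, such that for $v\in V_i$,
\[X^\rho_\alpha(v)=\lambda_i(\alpha)\ \text{ if } v<r_i,\qquad X^\rho_\alpha(v)=\mu_i(\alpha)\ \text{ if } v>r_i.\]
As $\lambda_i(\alpha)$ depends only on $\alpha_1,\dots,\alpha_{i-1}$, we can recursively choose $\alpha$ with $\alpha_i\ne\lambda_i(\alpha)$ for all $i$. For this $\alpha$ the trace of $X^\rho_\alpha$ on $V_i$ depends only on $r_i$. As $r_i$ varies, these traces form $I$, $I^c$ or a chain. Thus $A$ contains a large $p$-fold product, contrary to $X(\cF)<p$.
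\end{proof}

The first hypothesis holds whenever $\cF$ has a simple member with at most $p+1$ rows. For such families this proves, with a power saving, the $o(m^p)$ bound contemplated in \cite[Remark~5.10]{SS}.

\begin{proof}[Proof of Theorem~\ref{list}]
Let $F$ contain no cubic member of $\cM$. By Lemma~\ref{four}, any four rows of $F$ include pairs of all three types. With at most four rows, Sauer's lemma or \eqref{ind} gives $O(m^2)$. With seven or more, every column contains $1_{4,1}$ or $0_{4,1}$.

Suppose $F$ has six rows. All column sums are $3$, and no two columns are disjoint. Consider the three pairwise intersection sizes of three columns. Sizes $(1,1,1)$ give $F_{15}$, sizes $(1,1,2)$ give $F_9$ or $F_9^c$, and sizes $(2,2,2)$ give $F_{10}$ or $F_{10}^c$. So the sizes are always $(1,2,2)$. Four columns would then be $123,145,124,135$ up to relabelling, and these contain $F_{11}$. Hence $F$ is contained in the six-rowed matrix $G$ with columns $123,145,124$. Anstee, Raggi and Sali \cite{ARS} proved that $\forb(m,G)=O(m^2)$.

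Finally, suppose $F$ has five rows. It has a pair of each type, so it is contained in each matrix in \eqref{ind} for $p=k=3$. For each type, the graph of pairs of that type has no vertex meeting all its edges, so it has a triangle or two disjoint edges. Therefore $F$ is contained in every 3-fold product with a repeated factor.

It is also contained in $I\times I^c\times T$ if there is a triangle of one type, or two disjoint pairs of different types. If neither exists, we may assume that $12,34$ have type $I$ and $13,24$ have type $I^c$. But then a $0$ in row $1$ forces in turn a $1$ in row $3$, a $0$ in row $4$ and a $1$ in row $2$. So $12$ has type $I^c$ and is disjoint from $34$, a contradiction. Thus $X(\{F\})<3$ and Theorem~\ref{save} applies. There are finitely many such $F$, so one $\varepsilon$ serves for all.
\end{proof}

\section{Avoiding $Q_3$}

The next proof compares rows in a way close to the argument for $Q_3$ in \cite{AK}. The case we need beyond that work is $F_{15}$.

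\begin{prop}\label{Q3}
If $F$ is $[01]\times I_k$, $[01]\times I_k^c$ or $F_{15}$, then $\forb(m,\{Q_3,F\})=O(m)$.
\end{prop}
\begin{proof}
Let $A$ avoid $Q_3$. By the standard induction, it suffices to find $F$ when $|C_s|\ge\max(10,k+1)$ for every row $s$.

No row takes each value on two members of $C_s$, since with $s$ it would give $Q_3$. Call a row $u\ne s$ \emph{positive} at $X\in C_s$ if $X$ is the only member containing $u$, and \emph{negative} at $X$ if $X$ is the only member omitting $u$. All members but at most one have such a row.

If $u$ is positive, the rows $s,u$ show $00$, $11$, and $10$ at least twice. So they show $01$ only once in $A$, and row $u$ has smaller sum than row $s$. Likewise a negative row has larger sum than $s$. Taking $s$ of largest or smallest sum gives $[01]\times I_k$ and $[01]\times I_k^c$.

For $F_{15}$, choose $s$ of largest sum among the rows for which at least three members of $C_s$ have negative rows. Let $u_1,u_2,u_3$ be negative rows at three different members. Any two of them show $11$, and show each of $10,01$ twice. So no column of $A$ omits two of the $u_i$.

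By the choice of $s$, each $C_{u_i}$ has seven members with positive rows. Fix one such row for each. By the complementary argument, no column of $A$ contains two of these seven rows. Independently for each $i$, choose one of the seven members $X_i$ at random, and let $v_i$ be its positive row. For $i\ne j$ the probability that $v_j\in X_i$ is at most $1/7$, so some choice avoids all six events. Then $X_1,X_2,X_3$ form $I_3$ on the $v_i$ and $I_3^c$ on the $u_i$, which is $F_{15}$.
\end{proof}

\section{Avoiding $F_{14}$}

A matrix avoids $F_{14}$ exactly when its columns satisfy
\begin{equation}\label{near}
|X|\le|Y|\quad\Longrightarrow\quad|X\sm Y|\le2.
\end{equation}

\begin{thm}\label{14lin}
$\forb(m,\{F_{14},\ [01]\times I_k,\ [01]\times I_k^c\})=O(m)$.
\end{thm}
\begin{proof}
Let $A$ avoid this family, and put $D=4k+1$. Members of $C_s$ of equal size differ in at most four rows, so they do not contain $T_6$. Hence $C_s$ has at most $b=BB(\max(k,6))$ members of each size. It suffices to show that $|C_s|\le(2D+18k)b$ for some $s$.

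Suppose not. Then for each $s$ there are at least $18k$ values $t$ such that $C_s$ has members of size $t$, of size at most $t-D$, and of size at least $t+D$. There are only $m$ possible values, so one $t$ serves for $18k$ rows $s_i$. Let $X_i,L_i,U_i\in C_{s_i}$ be the three members in that order, and put $Z=X_1$.

Suppose that $9k$ of the rows $s_i$ lie outside $Z$, and keep only these. By \eqref{near}, each $X_i\cup L_i$ contains at most four of them. A digraph with out-degrees at most four is $9$-colourable. So we can keep $k$ indices such that $s_j\notin X_i\cup L_i$ for all $i,j$.

Let $L$ be the largest of the remaining $L_i$. We have $|Z\sm L|\ge D$, while $|Z\sm X_i|\le2$ and $|L_i\sm L|\le2$. So some $x\in Z$ lies in every $X_i$ and in no $L_i$. The columns $X_i+s_i$ and $L_i+s_i$ form $[01]\times I_k$ on the rows $x$ and $s_i$.

Otherwise $9k$ of the $s_i$ lie in $Z$. The complementary argument, with $U_i$ in place of $L_i$, gives $[01]\times I_k^c$.
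\end{proof}

Since $Q_8=[01]\times I_2$, this gives $\forb(m,\{Q_8,F_{14}\})=\Theta(m)$. One further step of the standard induction gives the following.

\begin{cor}\label{14I}
$\forb(m,\{F_{14},\ [01]^2\times I_k,\ [01]^2\times I_k^c\})=O(m^2)$.
\end{cor}

We use two standard facts about down-shifting, which turns a family into a down-set of the same size. It does not increase the largest symmetric difference between members \cite{Kl}. Also, each member of the resulting down-set is shattered by the original family \cite{Al}.

\begin{thm}\label{14T}
$\forb(m,\{F_{14},\ [01]^2\times T_k\})=O(m^2)$.
\end{thm}
\begin{proof}
Let $A_t$ consist of the columns of size $t$, and let $P_t$ be the number of pairs of rows shattered by $A_t$. Shift $A_t$ to a down-set. By \eqref{near}, any two members of the down-set have a union of size at most four. If it has a $4$-set, it has $16$ members. If not, its triples meet pairwise in two elements, so there are at most $\max(4,m-2)$ of them. In both cases $|A_t|\le P_t+2m+16$.

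It remains to show that a pair of rows is shattered by boundedly many $A_t$. Otherwise there are such sizes $t_0<\dots<t_k$ with gaps greater than $8(k+1)$. Choose four columns of each size that shatter the pair. For $1\le i\le k$, let $Z$ and $Z'$ be chosen columns of sizes $t_i$ and $t_{i-1}$. Then $|Z\sm Z'|>8(k+1)$. A chosen column of size at least $t_i$ omits at most two rows of $Z\sm Z'$, and one of size at most $t_{i-1}$ contains at most two. So some row lies in exactly those chosen columns of size at least $t_i$. These $k$ rows and the pair give $[01]^2\times T_k$.
\end{proof}

\section{Avoiding $F_{15}$}

Given three columns $a,b,c$, the \emph{region} of a row lists the columns containing it. We count only the six regions $a,b,c,ab,ac,bc$. All six occur exactly when the three columns contain $F_{15}$.

Call $C_{r,s}=C_s(C_r)=C_r(C_s)$ a \emph{line}. The rows $r,s$ can be added freely to its members. If $A$ avoids $F_{15}$, then
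\begin{equation}\label{reg}
\begin{gathered}
\text{three members of $C_r$ have at most four regions,}\\
\text{and three members of a line have at most three.}
\end{gathered}
\end{equation}
Put $S(A)=\sum_{r<s}|C_{r,s}|$. The next lemma reduces both theorems of this section to proving $S(A)=O(m^2)$.

\begin{lem}\label{avg}
If $S(A|_R)\le c\binom{|R|}2$ for all $R\subseteq[m]$, then $|A|\le1+m+c\binom m2$.
\end{lem}
\begin{proof}
For distinct $r,s\notin R$ we have
\[|A|_{R+r+s}|-|A|_{R+r}|-|A|_{R+s}|+|A|_R|\le|C_{r,s}(A|_{R+r+s})|.\]
Indeed, a trace on $R$ contributes $1$ to the left side if it has all four extensions, and at most $0$ otherwise. Let $f(n)$ be the average of $|A|_R|$ over $n$-sets $R$. Averaging gives $f(n+2)-2f(n+1)+f(n)\le c$. Now sum twice, using $f(0)=1$ and $f(1)\le2$.
\end{proof}

In both proofs we label most members of each line by a third row $u$. We then find three lines $C_{r,s}$, $C_{r,s'}$, $C_{r',s}$ carrying the same label. This resembles the familiar deletion of pairs of small codegree in a $3$-graph. To control how the lines overlap, we take each label to be the least available row.

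Let $J_0$ be the product of $[01]^2$ with the two-rowed matrix whose columns are $00,10,01$, and let $J_1=J_0^c$.

\begin{thm}\label{15I}
$\forb(m,\{F_{15},J_0,J_1\})=O(m^2)$.
\end{thm}
\begin{proof}
Let $A$ avoid this family. Each $C_r$ has the following properties.
\begin{itemize}
\item[(P1)] No two rows show $10$, $01$ and the same one of $00,11$ under both values of a third row. In particular, no three rows show seven patterns, because the missing pattern has two equal entries.
\item[(P2)] Let $X\subset X'\subset X''$ lie in $C_{r,s}$, with $v\in X'\sm X$ and $w\in X''\sm X'$. Then every member of $C_r$ containing $w$ contains $v$, because the rows $s,v,w$ already show six patterns.
\end{itemize}

A line with at least three members is a chain. To see this, suppose $X,X'$ are incomparable members. A third member $X''$ contains exactly one of $y,z$ whenever $y\in X\sm X'$ and $z\in X'\sm X$. So we may assume it agrees with $X$ on $X\triangle X'$. It then differs from both in some row $w$, and $w$ together with $y$ or $z$ gives $J_1$ or $J_0$.

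The differences of consecutive members of such a line are its \emph{steps}. The \emph{label} of a step is its least row. All steps but one come before or after the step with the smallest label on their line. Complementing $A$ reverses all lines. So we may assume that at least half of these steps in total come after, and we call those \emph{good}.

For a good step $W\sm Y$ with label $u$, let $V$ be the first member of the line and $x$ the smallest label on it. Thus
\[V\subset Y\subset W,\qquad x\in Y\sm V,\qquad x<u.\]
Primes will denote the corresponding objects for other steps.

\smallskip
\emph{Claim. Given three good steps with label $u$ on lines $C_{r,s_1},C_{r,s_2},C_{r,s_3}$, two of the rows $s_i$ have type $T$ in $C_r$.}

Consider two of the steps, on $C_{r,s}$ and $C_{r,s'}$. First suppose $s'\notin W\sm Y$ and $s\notin W'\sm Y'$. Then $s'$ has a constant value $f$ on $Y,W$, and $s$ has a constant value $g$ on $Y',W'$. Under both values of $u$, the rows $s,s'$ show $0f,1f,g0,g1$. By (P1) we have $f\ne g$, and the fourth pattern never occurs. So $s,s'$ have type $T$.

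Now suppose $s'\in W\sm Y$. We show that
\begin{equation}\label{cross}
x'\in V,\qquad x\in V',\qquad s\in W'\sm Y'.
\end{equation}
By (P2) for $x'$ and $u$, we have $x'\in W$. Since $x'<u$, it follows that $x'\in Y$. If $x'\notin V$, then (P2) for $x'$ and $s'$ is contradicted by $V'+s'$. So $x'\in V$. Also, (P2) for $x$ and $s'$, applied to $V'+s'$, gives $x\in V'$. There are three other positions of $s$ to exclude.
\begin{itemize}
\item If $s\notin W'$, take $a=V+s$, $b=V'+s'$ and $c=W'$. The rows $s,s',u,x',x$ give the regions $a,b,c,ac,bc$, contrary to \eqref{reg}.
\item If $s\in Y'\sm V'$, then (P2) for $s$ and $u$ is contradicted by $W$.
\item If $s\in V'$, then the rows $s,x'$ show $01,11,10$ under both values of $s'$, using $Y$, $W$ and $V'$. This contradicts (P1).
\end{itemize}
This proves \eqref{cross}. If the claim failed, we would therefore have $s_j\notin V_i$ and $x_j\in V_i$ for all $i\ne j$. The columns $V_i+s_i$ would then form $F_{15}$. This proves the claim.
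\smallskip

Say that $s'$ is \emph{below} $s$ in $C_r$ if $s'\ne s$ and every member containing $s'$ contains $s$. For fixed $r,u$, this is a strict partial order on the rows $s$ for which $C_{r,s}$ has a good step labelled $u$. By the claim it has at most two minimal elements.

Suppose there are more than $2m^2$ good steps. Then some good step on a line $C_{r,s}$ shares its label $u$ with good steps on $C_{r,s'}$ and $C_{r',s}$, where $s'$ is below $s$ in $C_r$ and $r'$ is below $r$ in $C_s$. Use one prime for the step on $C_{r,s'}$ and two for the step on $C_{r',s}$. We have
\[s\in V',\qquad r\in V'',\qquad r',s'\notin W,\qquad x'\in W,\]
the last by (P2).

Suppose $r'\in Y'+s'$. Under both values of $u$, the three lines show on the rows $r,s,r'$ all patterns of the forms $**0$, $*11$ and $1**$. This gives $J_1$, with $u$ and $r'$ as its free rows. So $r'\notin Y'+s'$, and symmetrically $s'\notin Y''+r'$. In each of the two cases below, the listed rows give all six regions.
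\[
\begin{array}{c|ccc|cccccc}
&a&b&c&a&b&c&ab&ac&bc\\ \hline
x'\notin Y''&W+r&Y'+s'&Y''+r'+s&u&s'&r'&x'&r&s\\
x'\in Y''&W+s&V'+s'+r&Y''+r'&u&s'&r'&s&x'&r
\end{array}
\]
This is impossible, so there are at most $2m^2$ good steps. Hence $S(A)\le2\binom m2+4m^2$, and Lemma~\ref{avg} finishes the proof.
\end{proof}

The matrix $F_{15}$ is the incidence matrix of the $3$-uniform loose triangle. D\v zavoronok, Reizin and \v So\v sovi\v cka \cite{DRS} proved by sunflower arguments that hypergraphs of fixed uniformity without this trace have $O(m^2)$ edges. Since $1_{k,1}\prec T_k$, the next theorem contains their bound, and it puts no restriction on column sums.

\begin{thm}\label{15T}
$\forb(m,\{F_{15},\ [01]^2\times T_k\})=O(m^2)$.
\end{thm}
\begin{proof}
Increasing $k$ by one, we may assume that both $A$ and $A^c$ avoid the family. A line has no chain of $k+1$ members, so at least a $1/k$ fraction of its members form an antichain.

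By \eqref{reg}, three members of this antichain have exactly the regions $a,b,c$ or exactly the regions $ab,ac,bc$. Suppose $a,b,c$ are of the first kind and $a,b,d$ of the second. Then $d\subseteq a\cup b$, so $c$ has a row outside $a\cup d$, and $a,c,d$ are of the first kind. This gives $a\cap d=a\cap c=a\cap b$, which is false for the second kind. So all triples are of one kind, and the antichain is a sunflower or the complement of one. Complementing $A$ if necessary, we obtain sunflowers, at most one per line, with at least $S(A)/2k$ members in total.

Fix $t$ large in terms of $k$. In a sunflower with kernel $K$, order the petals by their least rows. Call the first $t$ petals \emph{spare}, and call their least rows \emph{spare rows}. Write $Q_x$ for the petal of a spare row $x$. Each later petal $P$ is an \emph{item}, with \emph{label} $u=\min P$. It suffices to show that there are $O(m^2)$ items.

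If two items have the same label, the spare rows of each lie outside the petal of the other, since they are smaller than $u$. Call items $P,P'$ with the same label on lines $C_{r,s},C_{r,s'}$ \emph{independent} if
\[s\notin K'\cup P',\qquad s'\notin K\cup P,\]
and at most one spare row of each lies in the kernel of the other.

\smallskip
\emph{Claim. There is a constant $N$ such that, for fixed $r,u$, any $N$ items with label $u$ on lines $C_{r,s}$ include two that are independent.}

Each item has $t+1$ distinguished rows: its row $s$ and its spare rows, in order. By Ramsey's theorem we find items $P_1,\dots,P_{k+1}$ with the following property. For each of the $t+1$ positions, whether the row $z_i$ of item $i$ in that position lies in $K_j$, for $j\ne i$, depends only on whether $i<j$. Call the position \emph{in} if this always holds, \emph{out} if it never holds, and \emph{mixed} otherwise.

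A position with $z_i\notin P_j$ for all $i,j$ is not mixed. Indeed, choose a spare petal $Q$ of item $j$ avoiding all the $z_i$. Then $K_j\cup Q$ and $K_j\cup P_j$ agree on the $z_i$ and differ on $u$. In a mixed position their traces on the $z_i$ form a chain of $k+1$ sets as $j$ varies. With $r$ and $u$ this gives $[01]^2\times T_k$. In particular, no spare position is mixed.

Suppose two spare positions are in. Let $x,\tilde x$ be the rows of item $1$ in these positions, and let $y$ be the row of item $2$ in one of them. Take $a=K_1\cup P_1$, $b=K_1\cup Q_x$ and $c=K_2\cup Q$, where $Q\ne Q_y$ is a spare petal of item $2$. The rows $u,x,\tilde x,y$ give the regions $a,bc,c,ab$. Adding $s_1$ to $b$ if $s_1\notin c$, and to $a$ otherwise, gives a fifth region. This contradicts \eqref{reg}, so at most one spare position is in.

Now take $i\ne j$. Choose spare rows $x$ of item $i$ and $y$ of item $j$, both in out positions, with $x\notin Q_y+s_j$ and $y\notin Q_x+s_i$. This is possible because $t$ is large and the petals of a sunflower are disjoint. For
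\[a=K_i\cup P_i,\qquad b=K_i\cup Q_x,\qquad c=K_j\cup Q_y,\]
the rows $u,x,y$ give the regions $a,b,c$. If $s_j\in P_i$, adding $s_j$ to $c$ gives $ac$, and adding $s_i$ to $b$ or to both $a,b$ gives $bc$ or $ab$. This contradicts \eqref{reg}. So $s_j\notin P_i$ always, and the position of $s$ is not mixed. If it is in, then $s_j$ gives $ab$ and adding $s_i$ to $a$ gives $ac$, again a contradiction. So it is out, and the claim follows.
\smallskip

Suppose there are more than $Nm^2$ items. By the claim, some item $P$ on a line $C_{r,s}$ is independent of an item $P'$ on $C_{r,s'}$ and of an item $P''$ on $C_{r',s}$, all with label $u$. Choose spare rows $x$ of $P$, $y_1,y_2$ of $P'$ and $z_1,z_2$ of $P''$ such that
\begin{itemize}
\item $x\notin K'\cup K''$ and $y_i,z_i\notin K$;
\item the petal of each chosen row contains none of the other four, and none of $r,s,r',s'$.
\end{itemize}
A random choice fails with probability $O(1/t)$, so such rows exist.

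Put $a=(K\cup Q_x)+r+s$. Below we specify $b$ on the line $C_{r,s'}$, possibly with $s'$ added, and $c$ on the line $C_{r',s}$, possibly with $r'$ added. In every case we then add $r$ to $b$ and $s$ to $c$, so that $x,r,s$ give the regions $a,ab,ac$. None of $u,r',s',y_i,z_i$ lies in $a$. It remains to find the regions $b,c,bc$ among these rows.

\emph{Case 1: $z_1,z_2\in K'$.} Take $b=K'\cup Q_{y_1}$. If $r'\in K'$, take $c=(K''\cup P'')+r'$ and the rows $z_1,u,r'$. Otherwise take $c=(K''\cup Q_{z_1})+r'$ and the rows $z_2,r',z_1$. The case $y_1,y_2\in K''$ is symmetric. So from now on we may assume $z_1\notin K'$ and $y_1\notin K''$.

\emph{Case 2: $r'\in(K'\cup P')+s'$.} Take $b=(K'\cup P')+s'$, $c=(K''\cup Q_{z_1})+r'$ and the rows $u,z_1,r'$. The case $s'\in(K''\cup P'')+r'$ is symmetric.

\emph{Case 3: none of the above.} Take $b=(K'\cup P')+s'$, $c=(K''\cup P'')+r'$ and the rows $s',r',u$.

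Each case gives $F_{15}$. So there are at most $Nm^2$ items, $S(A)=O(m^2)$, and Lemma~\ref{avg} applies.
\end{proof}

\section{Forbidding an Arbitrary Subfamily}

We use the following bounds from \cite[Sections~4, 5 and 7]{SS}. For $F\in\{1_{3,1},1_{2,2},1_{4,1}\}$ we have $\forb(m,\{F,Q_9\})=O(m)$. For these $F$ and for $F=Q_3$ we have $\forb(m,\{F,F_{11}\})=O(m^{3/2})$. The bound for $\{1_{4,1},F_{11}\}$ is credited there to Gy\'arf\'as et al.\ and to F\"uredi and Sali.

\begin{proof}[Proof of Theorem~\ref{main}]
Products give the lower bound $\Omega(m^{X(\cF)})$. In the exceptional case, take the product that avoids $\cF\sm\{F_{11}\}$, and keep only the columns indexed by the edges of a $C_4$-free bipartite graph with $\Omega(m^{3/2})$ edges, as in \cite{SS}. A copy of $F_{11}$ would have a complementary pair of rows in each factor, and so would give a $C_4$.

We turn to upper bounds. The case $X(\cF)=0$ is Theorem~\ref{BB}. The case $X(\cF)=3$ holds because every member of $\cM$ is at most cubic.

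\smallskip
\emph{The case $X(\cF)=2$.} We may assume all members are cubic. Let $\Sigma$ be the set of types of row pairs occurring in the four-rowed members. A four-rowed simple matrix with a pair of type $I$, $I^c$ or $T$ is contained in $J_0$, $J_1$ or $[01]^2\times T_3$, respectively. Also $J_0\prec[01]^2\times I_3$ and $J_1\prec[01]^2\times I_3^c$.

If $\Sigma$ has all three types, use \eqref{ind}. Otherwise three factors of a missing type avoid all four-rowed members, so $\cF$ includes $F_{14}$ or $F_{15}$. If $T\in\Sigma$, use Theorem~\ref{14T} or \ref{15T}. If $T\notin\Sigma$, then $I,I^c\in\Sigma$, since otherwise $I\times I\times T$ or $I^c\times I^c\times T$ would avoid $\cF$. Now use Corollary~\ref{14I} or Theorem~\ref{15I}.

\smallskip
\emph{The case $X(\cF)=1$.} Every 2-fold product contains a member of $\cF$. We read the possibilities from Table~\ref{tab:list}.

First suppose $Q_3\in\cF$. Every member of $\cM$ contained in $I\times I^c$, except $F_{11}$, is contained in $[01]\times I_k$, $[01]\times I_k^c$ or $F_{15}$ for large $k$. So Proposition~\ref{Q3} gives $O(m)$, unless $F_{11}$ is the only member of $\cF$ in $I\times I^c$. That is the exceptional case, and the quoted bound gives $O(m^{3/2})$.

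Next suppose $Q_3\notin\cF$ and $\cF$ includes $1_{3,1}$, $1_{2,2}$ or $1_{4,1}$; the complements are symmetric. This member is contained in $I_k^c$ and in $T_k$ for large $k$. A member of $\cF$ contained in $I\times I$ is $Q_9$, is $F_{11}$, or is contained in $[01]\times I_k$. So the quoted bound or \eqref{ind} gives $O(m)$, unless $F_{11}$ is the only such member. That is again the exceptional case, with the bound $O(m^{3/2})$.

In the remaining case, the member of $\cF$ contained in $T\times T$ is $Q_9$ or $F_{14}$, and so is contained in $F_{14}$. The member contained in $I\times T$ is $I_3$, $F_9$, $F_{10}$ or $Q_8$, and so is contained in $[01]\times I_3$. Symmetrically, some member is contained in $[01]\times I_3^c$. Theorem~\ref{14lin} gives $O(m)$.
\end{proof}

\section{Future Directions}

For five-rowed $F$ the second alternative of Theorem~\ref{list} gives $O(m^{3-\varepsilon})$. This suffices for the classification, but falls short of the bound $O(m^2)$ conjectured in \cite{survey}. For every other number of rows the proof gives $O(m^2)$.

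\begin{quest}
Does every simple five-rowed $F$ with $X(\{F\})\le2$ satisfy $\forb(m,F)=O(m^2)$?
\end{quest}

Corollary~\ref{14I} holds for every $k$, while its counterpart Theorem~\ref{15I} uses the small matrices $J_0$ and $J_1$.

\begin{quest}
Is $\forb(m,\{F_{15},\ [01]^2\times I_k,\ [01]^2\times I_k^c\})=O(m^2)$ for every $k$?
\end{quest}

\begin{thebibliography}{99}
\bibitem{Al} N. Alon, On the density of sets of vectors, \emph{Discrete Math.} 46 (1983), 199--202.
\bibitem{AKe} R. P. Anstee and P. Keevash, Pairwise intersections and forbidden configurations, \emph{European J. Combin.} 27 (2006), 1235--1248.
\bibitem{AK} R. P. Anstee and C. L. Koch, Forbidden families of configurations, \emph{Australas. J. Combin.} 59 (2014), 361--377.
\bibitem{ARS} R. P. Anstee, M. Raggi and A. Sali, Forbidden configurations: quadratic bounds, \emph{European J. Combin.} 35 (2014), 51--66.
\bibitem{ARoS} R. P. Anstee, L. R\'onyai and A. Sali, Shattering news, \emph{Graphs Combin.} 18 (2002), 59--73.
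\bibitem{AS} R. P. Anstee and A. Sali, Small forbidden configurations IV: the 3 rowed case, \emph{Combinatorica} 25 (2005), 503--518.
\bibitem{survey} R. P. Anstee and A. Sali, A survey of forbidden configuration results, \emph{Electron. J. Combin.}, Dynamic Survey DS20.
\bibitem{ASW} R. P. Anstee, A. Sali and P. Wu, Forbidding $r$-extension of $C_4$ -- a counterexample of the Anstee--Sali conjecture, arXiv:2608.07646.
\bibitem{BB} J. Balogh and B. Bollob\'as, Unavoidable traces of set systems, \emph{Combinatorica} 25 (2005), 633--643.
\bibitem{DRS} A. D\v zavoronok, T. Reizin and J. \v So\v sovi\v cka, Venn diagrams as forbidden hypergraph traces, arXiv:2607.17355.
\bibitem{Er} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.
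\bibitem{Jo} H. Johnson, Dp-rank and forbidden configurations, arXiv:1108.6315.
\bibitem{Kl} D. J. Kleitman, On a combinatorial conjecture of Erd\H os, \emph{J. Combin. Theory} 1 (1966), 209--214.
\bibitem{SS} A. Sali and S. Spiro, Forbidden families of minimal quadratic and cubic configurations, arXiv:1703.05602; \emph{Electron. J. Combin.} 24(2) (2017), P2.48.
\end{thebibliography}
\end{document}
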